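\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\GG{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\UU{\mathcal{U}}
\def\ve{\varepsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Log{\operatorname{Log}}
\def\Arg{\operatorname{Arg}}
\def\sgn{\operatorname{sgn}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Total integrals of complex Ablowitz-Segur solutions]{Total integrals of complex Ablowitz-Segur solutions for the inhomogeneous Painlev\'e II hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
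We study the Cauchy integrals of the Ablowitz-Segur solutions $u(\,\cdot\,;\alpha,k)$ for every member of the inhomogeneous Painlev\'e II hierarchy and all complex $\alpha$ and $k\neq\pm\cos\pi\alpha$. The exponential of the integral converges if and only if $\cos^2\pi\alpha-k^2$ is not a negative number, and we compute its limit. We then find the exact set of parameters for which the integral itself exists for all members of the hierarchy. On this set we evaluate it with no undetermined multiple of $2\pi i$.
\end{abstract}

\maketitle

\section{Introduction}

The inhomogeneous second Painlev\'e (PII) equation
\begin{equation}\label{PII}
u''=xu+2u^3-\alpha,\qquad \alpha\in\C,
\end{equation}
is the case $n=1$, $t_1=1$ of the PII hierarchy
\begin{equation}\label{hier}
\sum_{l=1}^n(-1)^{l+1}t_l\Big(\frac{d}{dx}+2u\Big)\LL_l[u'-u^2]=xu-\alpha .
\end{equation}
The Lenard polynomials are defined by $\LL_0=1/2$, $\LL_{l+1}[0]=0$ and $\partial\LL_{l+1}[v]=(\partial^3+4v\partial+2v')\LL_l[v]$. A {\em member} of the hierarchy is a choice of $n\ge1$ and of real numbers $t_1,\dots,t_n$ with $t_n>0$. The sign condition is a normalization, since $u(x)\mapsto-u(-x)$ changes the signs of all $t_l$.

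Solutions of \eqref{hier} are labelled by the Stokes multipliers of a Riemann-Hilbert (RH) problem on $4n+2$ rays (see \cite{FIKN}, \cite{CIK}). The Ablowitz-Segur (AS) family $u(\,\cdot\,;\alpha,k)$ arises when only the four rays adjacent to the real axis carry jumps. For the equation \eqref{PII} this means that
\begin{equation}\label{stokes}
s_1=-\sin\pi\alpha-ik,\qquad s_2=0,\qquad s_3=-\sin\pi\alpha+ik,
\end{equation}
and the general definition is given in Section 2. We exclude the values $k=\pm\cos\pi\alpha$, which give the solutions of Hastings-McLeod type. Our subject is the Cauchy integral
\begin{equation}\label{cauchy}
\lim_{x\to+\infty}\int_{-x}^xu(y;\alpha,k)\,dy .
\end{equation}
We say that it exists if $u$ has no real poles and the limit exists in $\C$.

For the equation \eqref{PII} with $\alpha=0$, and $k\in(-1,1)$ or $k\in i\R$, the integral was computed by Baik, Buckingham, DiFranco and Its \cite{BBDI}. The rate $O(x^{-3/4})$ in the real case is given in \cite[Lemma 7.1]{BB}. The closest earlier work is that of Kokocki \cite{K}, also on \eqref{PII}. He proved that \eqref{cauchy} equals
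\begin{equation*}
\frac12\ln\frac{\cos\pi\alpha+k}{\cos\pi\alpha-k}\qquad\text{if}\quad \alpha\in(-\tfrac12,\tfrac12),\ \ k\in(-\cos\pi\alpha,\cos\pi\alpha),
\end{equation*}
and he found its exponential for $\alpha,k\in i\R$. Other special families of solutions of \eqref{PII} are integrated in \cite{DXZ} and \cite{Mi}. The recent paper \cite{ILTZ} contains connection formulas for the exponential of a primitive of $u$, under genericity assumptions which exclude $s_2=0$.

The absence of real poles for \eqref{PII} is proved in \cite{DH1} for the parameters considered in \cite{K}, and in \cite[Theorem 1]{BCI} for $\alpha=0$, $k^2\notin[1,\infty)$; see also \cite{Be}. For the hierarchy with $\alpha=0$ and $k\in\R$, poles and asymptotics are studied in \cite{CCG} and \cite{X}.

Our first result covers all members of the hierarchy and all complex parameters. We write
\begin{equation*}
d:=\cos^2\pi\alpha-k^2,\qquad \kappa:=\frac{2n+1}{4n}\Big(1-\frac{|\Arg d|}{\pi}\Big).
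\end{equation*}
The poles of $u$ are simple and have integer residues, so $\exp\int_{-x}^xu$ can be computed along any path avoiding them.

\begin{theorem}\label{th1}
Let $\alpha,k\in\C$ satisfy $d\ne0$, and fix any member of the hierarchy.

$(a)$ If $d\notin(-\infty,0)$, then $u(\,\cdot\,;\alpha,k)$ has finitely many real poles and
\begin{equation}\label{main1}
\exp\Big(\int_{-x}^xu(y;\alpha,k)\,dy\Big)=\frac{\cos\pi\alpha+k}{(\cos^2\pi\alpha-k^2)^{1/2}}+O(x^{-\kappa}),\qquad x\to+\infty,
\end{equation}
locally uniformly in $(\alpha,k)$.

$(b)$ If $d<0$, then the left hand side of \eqref{main1} has no limit.
\end{theorem}

To remove the exponential one has to know when poles cross the real line. Let $\DD$ be the set of pairs $(\alpha,k)\in\C^2$ with $d\notin(-\infty,0]$ which satisfy at least one of the conditions
\begin{gather}
|\re\alpha|<\tfrac12\quad\text{and}\quad\big|\,|\cos\pi\alpha+k|-|\cos\pi\alpha-k|\,\big|\le2\cos(\pi\re\alpha),\label{D1}\\
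\alpha\in\R\quad\text{and}\quad k\notin\R .\label{D2}
\end{gather}
For a non-real $\alpha$ in the strip, \eqref{D1} says that $k$ lies between the branches of a hyperbola with foci $\pm\cos\pi\alpha$. In \eqref{D2} the size of $\alpha$ is not restricted. The set $\DD$ contains both families considered in \cite{K}.

\begin{theorem}\label{th2}
If $(\alpha,k)\in\DD$, then for every member of the hierarchy the solution $u(\,\cdot\,;\alpha,k)$ has no real poles and, with principal branches,
\begin{equation}\label{main2}
\int_{-x}^xu(y;\alpha,k)\,dy=\Log\frac{\cos\pi\alpha+k}{(\cos^2\pi\alpha-k^2)^{1/2}}+O(x^{-\kappa}),\qquad x\to+\infty .
\end{equation}
\end{theorem}

The last theorem shows that this range of parameters is optimal.

\begin{theorem}\label{th3}
If $d\notin(-\infty,0]$ and $(\alpha,k)\notin\DD$, then for some member of the hierarchy the solution $u(\,\cdot\,;\alpha,k)$ has a real pole. Consequently, for $d\neq0$, the Cauchy integral \eqref{cauchy} exists for all members if and only if $(\alpha,k)\in\DD$.
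\end{theorem}

The member in Theorem \ref{th3} depends on $(\alpha,k)$. For one fixed equation and $(\alpha,k)\notin\DD$ we determine the integral only modulo $2\pi i$. Remark \ref{rem} shows that the principal branch can then be wrong, even for \eqref{PII}.

As in \cite{BBDI} and \cite{K}, we read the integral from the solution of the RH problem at the origin. We use the steepest descent method \cite{DZ}, Bessel parametrices as in \cite{IK} and \cite{K}, and for $d<0$ the dressing procedure of \cite{BI}. Lemma \ref{lem-origin} lets us treat all $\alpha\in\C$ at once. Theorem \ref{th2} rests on a vanishing lemma in the spirit of \cite{Z}, \cite{CKV} and \cite{DH1}, for jump matrices which need not have a positive Hermitian part. For Theorem \ref{th3} we vary the phase function and produce a pole by a winding number argument.\\[5pt]
{\bf Outline.} Section 2 defines the solutions and expresses their integrals through one scalar function $W$. Section 3 contains the local models, and Sections 4 and 5 give the asymptotics of $W$. Real poles are excluded in Section 6 and constructed in Section 7. The theorems are deduced in Section 8.\\[5pt]
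{\bf Notation and terminology.} We denote by $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, by $e_1,e_2$ the standard basis of $\C^2$ and by $\C_\pm$ the open upper and lower half-planes. Powers, $\Log$ and $\Arg$ are principal unless stated otherwise. We put
\begin{equation*}
\check f(\lambda):=f(-\lambda),\quad f^\#(\lambda):=\overline{f(-\bar\lambda)},\quad
L(p):=\begin{pmatrix}1&0\\p&1\end{pmatrix},\quad U(p):=\begin{pmatrix}1&p\\0&1\end{pmatrix},
\end{equation*}
and
\begin{equation*}
c:=\cos\pi\alpha,\qquad s:=\sin\pi\alpha,\qquad r_\pm:=k\mp is,\qquad\text{so that}\quad d=1-r_+r_- .
\end{equation*}
Finally, $r(\lambda):=r_\pm$ for $\pm\re\lambda>0$.

\section{Solution $\Psi(\lambda,x)$ of the RH problem for the PII hierarchy}

The singularity at the origin is described by modified Bessel functions. With $w=-i\zeta$, we set
\begin{equation*}
\mathbf b(\zeta):=\sqrt{\frac{w}{2\pi}}\begin{pmatrix}K_{\alpha-1/2}(w)-K_{\alpha+1/2}(w)\\K_{\alpha-1/2}(w)+K_{\alpha+1/2}(w)\end{pmatrix},\qquad B(\zeta):=\big(\sigma_1\mathbf b(-\zeta),\,\mathbf b(\zeta)\big).
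\end{equation*}
The matrix $B$ is holomorphic for $\zeta\notin i\R$ and entire in $\alpha$. The standard recurrences and asymptotics \cite[Chapter 10]{NIST} give
\begin{gather}
B'=(-i\sigma_3+\alpha\zeta^{-1}\sigma_1)B,\qquad\det B=1,\qquad\check B=\sigma_1B\sigma_1,\label{Bode}\\
B=(I+O(\zeta^{-1}))e^{-i\zeta\sigma_3},\ \ \zeta\to\infty,\qquad B=O(|\zeta|^{-|\re\alpha|}),\ \ \zeta\to0.\label{Basy}
\end{gather}

\begin{lemma}\label{lem-B}
The matrix $BL(r)$ is holomorphic in $\C_+$, and $BU(\check r)$ is holomorphic in $\C_-$. If $k=c$, the first column of $BL(r)$ is $O(|\zeta|^{\re\alpha})$ as $\zeta\to0$.
\end{lemma}
\begin{proof}
Let $k=c$, so that $r_\pm=e^{\mp i\pi\alpha}$. By $K_\mu(we^{\pm i\pi})=e^{\mp i\pi\mu}K_\mu(w)\mp i\pi I_\mu(w)$, the first column of $BL(r)$ equals
$$\sqrt{\pi w/2}\,\big(I_{\alpha-1/2}(w)+I_{\alpha+1/2}(w),\ I_{\alpha-1/2}(w)-I_{\alpha+1/2}(w)\big)^T$$
in both upper quadrants. The second column is $\mathbf b$. A change of $k$ multiplies $BL(r)$ by a constant matrix, and the claim in $\C_-$ follows by symmetry.
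\end{proof}

To a member of the hierarchy we attach the phase function and the angle
\begin{equation*}
\theta(\lambda):=x\lambda+\sum_{l=1}^n\frac{4^lt_l}{2l+1}\lambda^{2l+1},\qquad\phi_n:=\frac{\pi}{4n+2}.
\end{equation*}
Let $H:=L(r)$ for $\phi_n<\arg\lambda<\pi-\phi_n$, let $H:=U(\check r)$ in the opposite sector, and let $H:=I$ in the two remaining sectors. The RH problem asks for a matrix $\Psi(\lambda,x)$, $\lambda\notin i\R$, with the following properties.
\begin{itemize}
\item[(A1)] The function $Z:=\Psi B^{-1}$ extends to an entire function of $\lambda$.
\item[(A2)] We have $M:=\Psi He^{i\theta\sigma_3}=I+O(\lambda^{-1})$ as $\lambda\to\infty$.
\end{itemize}
By Lemma \ref{lem-B}, the matrix $\Psi H$ has constant triangular jumps on four rays and no other jumps. We define
\begin{equation*}
u(x;\alpha,k):=2i\lim_{\lambda\to\infty}\lambda M_{12}(\lambda,x),\qquad W(x):=Z_{11}(0,x)+Z_{12}(0,x).
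\end{equation*}
By Liouville's theorem a solution is unique and unimodular, and hence $\check\Psi=\sigma_1\Psi\sigma_1$. Conjugation by $\sigma_3$ shows that
\begin{equation}\label{odd}
u(x;-\alpha,-k)=-u(x;\alpha,k).
\end{equation}
A {\em homogeneous solution} is a row vector $\psi$ such that $\psi B^{-1}$ is entire and $\psi He^{i\theta\sigma_3}=O(\lambda^{-1})$ at infinity.

\begin{proposition}\label{prop-basic}
$(a)$ If there is no nonzero homogeneous solution for given $(x,\alpha,k)$, then the RH problem is solvable near this point, and $\Psi$ is holomorphic in $(x,\alpha,k)$.

$(b)$ The function $u$ is a meromorphic solution of \eqref{hier}, and
\begin{equation}\label{lax}
\partial_x\Psi=(-i\lambda\sigma_3+u\sigma_1)\Psi .
\end{equation}
Its poles are exactly the points $x$ at which the RH problem is not solvable.

$(c)$ The function $W$ is meromorphic, $W'/W=u$, and therefore
\begin{equation}\label{ratio}
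\exp\Big(\int_{-x}^xu(y;\alpha,k)\,dy\Big)=\frac{W(x)}{W(-x)} .
\end{equation}
\end{proposition}
\begin{proof}
The function equal to $Z$ in the unit disc and to $M$ outside it solves a regular RH problem. Its jump matrices are unimodular, piecewise analytic and entire in $(x,\alpha,k)$. They tend to $I$ exponentially and satisfy the cyclic relations at the nodes. The singular integral operator of such a problem is Fredholm of index zero, and its kernel corresponds to the homogeneous solutions (see \cite{Z}, \cite[Chapter 3]{FIKN}). This gives $(a)$. When $\Psi$ exists the kernel is trivial, by Liouville's theorem applied to $\psi\Psi^{-1}$. We show directly in Proposition \ref{prop-plus} that $\Psi$ exists for large $x>0$. Hence $\Psi$ is meromorphic in $x$, by the analytic Fredholm theorem.

The function $\Psi_x\Psi^{-1}$ is entire in $\lambda$, so (A2) and the symmetry give \eqref{lax}. If $u$ is regular at a point, then \eqref{lax} continues $Z$ to this point, and (A2) persists by the maximum principle in $x$. The matrix $Z(0,x)$ is unimodular and commutes with $\sigma_1$, so it has the eigenvalues $W^{\pm1}$ on the vectors $(1,\pm1)^T$. Since $\partial_xZ(0,x)=u\sigma_1Z(0,x)$, we obtain $(c)$.

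It remains to derive \eqref{hier}. Expand $Q:=M\sigma_3M^{-1}=\sum_jq_j\sigma_j$ in powers of $1/\lambda$, and put $y:=q_3-iq_2$, $v:=u'-u^2$. The relations $Q_x=[-i\lambda\sigma_3+u\sigma_1,Q]$ and $Q^2=I$ give
$$y'+2uy=-2i\lambda q_1,\qquad 2yy''-(y')^2+4(\lambda^2+v)y^2=4\lambda^2 .$$
The second equation characterizes the generating series of the Lenard polynomials, so $y=2\sum_{l\ge0}\LL_l[v](-4\lambda^2)^{-l}$. By (A1), the only finite singularity of $\Psi_\lambda\Psi^{-1}$ is a simple pole at $0$ with residue $\alpha\sigma_1$. By (A2), $\Psi_\lambda\Psi^{-1}=-i\theta'Q+O(\lambda^{-2})$ at infinity. Thus the coefficient of $\lambda^{-1}$ in $-i\theta'q_1$ equals $\alpha$, and this is \eqref{hier}.
\end{proof}

For the equation \eqref{PII}, the matrix $e^{i\pi\sigma_3/4}\Psi He^{-i\pi\sigma_3/4}$ solves the Lax pair used in \cite{K} and has the Stokes multipliers $(-ir_+,0,ir_-)$. These are the multipliers \eqref{stokes}, so our notation agrees with that of \cite{K}.

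\section{Auxiliary RH problems}

From now on $d\ne0$. We introduce the piecewise constant matrix
\begin{equation}\label{G}
G:=d^{-1/2}\begin{pmatrix}1&\check r\\r&1\end{pmatrix}=L(r)\,d^{-\sigma_3/2}\,U(\check r)=U(\check r)\,d^{\sigma_3/2}L(r),
\end{equation}
and write $G_+$ for its value in the right half-plane. The constant in \eqref{main1} comes from part $(b)$ of the following lemma.

\begin{lemma}\label{lem-origin}
$(a)$ Let $\zeta(\lambda)$ be odd and univalent in a disc centred at $0$, real on $\R$, and such that $\zeta'(0)>0$. Then $B(\zeta(\lambda))B(\lambda)^{-1}$ is holomorphic in this disc and equals $\zeta'(0)^{\alpha\sigma_1}$ at $0$.

$(b)$ The function $E:=\check BG^{-1}B^{-1}$ is entire, and $E(0)=d^{-1/2}(cI-k\sigma_1)$.
\end{lemma}
\begin{proof}
In the variable $\log\zeta$, the coefficient matrix of \eqref{Bode} is $\alpha\sigma_1+O(\zeta)$. So its transfer matrix over a bounded increment $\ell$ of $\log\zeta$ is $e^{\ell\alpha\sigma_1}+O(\zeta)$ as $\zeta\to0$.

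The map in $(a)$ preserves the quadrants, so the jumps of the two factors cancel. Their product is the transfer matrix with $\ell=\Log(\zeta(\lambda)/\lambda)$. This proves $(a)$.

By \eqref{G} we have $E=\sigma_1[BL(-\check r)]\sigma_1d^{\sigma_3/2}[BL(r)]^{-1}$. Since $-\check r=r-2k$, Lemma \ref{lem-B} shows that $E$ is holomorphic in $\C_+$. As $\check E=\sigma_1E\sigma_1$, it is holomorphic in $\C\setminus\{0\}$. For $\re\zeta>0$, let $\mathcal T$ be the transfer matrix from $\zeta$ to $e^{i\pi}\zeta$. Lemma \ref{lem-B} gives
$$\mathcal TB(\zeta)=B(-\zeta)L(r_--r_+)=\sigma_1B(\zeta)\sigma_1L(2is).$$
Moreover $\sigma_1G_+^{-1}=d^{-1/2}(\sigma_1L(2is)-r_-I)$. Therefore
$$E(\zeta)=d^{-1/2}(\mathcal T-r_-\sigma_1),\qquad\re\zeta>0 .$$
As $\zeta\to0$ we have $\mathcal T\to e^{i\pi\alpha\sigma_1}=cI+is\sigma_1$. Together with the symmetry of $E$, this proves $(b)$.
\end{proof}

At the stationary points we use the standard parabolic cylinder model (see \cite[Section 9.4]{FIKN}). Put $\nu:=(2\pi i)^{-1}\Log d$, so that $-1/2<\re\nu\le1/2$. Let $\varsigma:=e^{i\pi/4}$ and
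\begin{gather*}
\beta:=\frac{e^{-i\pi\nu/2}\Gamma(1+\nu)}{\sqrt{2\pi}}\,\varsigma^{-3}r_-,\qquad
\gamma:=\frac{e^{-i\pi\nu/2}\Gamma(1-\nu)}{\sqrt{2\pi}}\,\varsigma^{3}r_+,\\
\Pi(\xi):=e^{-i\pi\nu/4}\begin{pmatrix}D_\nu(\varsigma\xi)&\beta\bar\varsigma D_{-\nu-1}(\bar\varsigma\xi)\\ \gamma\varsigma D_{\nu-1}(\varsigma\xi)&D_{-\nu}(\bar\varsigma\xi)\end{pmatrix}.
\end{gather*}

\begin{lemma}\label{lem-PC}
Let $C=I$ for $|\arg\xi|<\pi/2$, $C=L(r_+)$ for $0<\arg\xi<\pi$, $C=U(r_-)$ for $-\pi<\arg\xi<0$, and $C=G_+d^{\pm\sigma_3/2}$ for $\pi/2<\pm\arg\xi\le\pi$. In closed subsectors of each of these sectors,
$$\Pi(\xi)C=\Big(I+\frac1\xi\begin{pmatrix}0&\beta\\\gamma&0\end{pmatrix}+O(\xi^{-2})\Big)\xi^{\nu\sigma_3}e^{-i\xi^2\sigma_3/4},\qquad\xi\to\infty .$$
\end{lemma}
\begin{proof}
Since $r_+r_-=1-e^{2\pi i\nu}$, the connection formula
$$D_\mu(y)=e^{\pm i\pi\mu}D_\mu(-y)+\frac{\sqrt{2\pi}}{\Gamma(-\mu)}e^{\pm i\pi(\mu+1)/2}D_{-\mu-1}(\mp iy)$$
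turns each entry of $\Pi\,(1,r_+)^T$ into a single parabolic cylinder function of $\varsigma^{-3}\xi$, and each entry of $\Pi\,(r_-,1)^T$ into one of $\varsigma^3\xi$. Every column of $C$ is a multiple of $e_1$, $e_2$, $(1,r_+)^T$ or $(r_-,1)^T$. It remains to use $D_\mu(y)=y^\mu e^{-y^2/4}(1+O(y^{-2}))$ for $|\arg y|<3\pi/4$.
\end{proof}

\section{Asymptotic analysis of the function $\Psi(\lambda,x)$ for $x>0$}

We shall use the small norm theorem in the following form (see \cite{DZ}, \cite{FIKN}). If the jump matrix of a normalized RH problem on a fixed contour is $I+O(\ve)$ in $L^1\cap L^\infty$ and $\ve$ is small, then the problem is solvable, and the solution is $I+O(\ve)$ away from the contour.

\begin{proposition}\label{prop-plus}
The RH problem is solvable for all large $x>0$, and
$$W(x)=x^\alpha\big(1+O(x^{-1-1/(2n)})\big),\qquad x\to+\infty,$$
locally uniformly in $(\alpha,k)\in\C^2$.
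\end{proposition}
\begin{proof}
Put $\lambda=x^{1/(2n)}z$, $T=x^{1+1/(2n)}$ and $\theta=T\varphi(z)$. The coefficients of $\varphi$ converge to those of $z+4^nt_nz^{2n+1}/(2n+1)$. So for large $x$ the function $\varphi$ is univalent in a fixed disc $|z|<2\delta$, and $\im\varphi\ge c_1|z|$ on the two upper rays, where $c_1>0$. Define
$$R:=\Psi B(\theta)^{-1}\quad\text{for }|z|<\delta,\qquad R:=M\quad\text{for }|z|>\delta .$$
By Lemma \ref{lem-origin}$(a)$, the function $Z$ is holomorphic for $|z|<\delta$ if and only if $R$ is. On the rays the jumps of $R$ are exponentially close to $I$. On the circle the jump is $B(\theta)He^{i\theta\sigma_3}=I+O(T^{-1})$, by \eqref{Basy}. Hence $R$, and with it $\Psi$, exists for large $x$. By Lemma \ref{lem-origin}$(a)$ again, $Z(0,x)=R(0)x^{\alpha\sigma_1}=(I+O(T^{-1}))x^{\alpha\sigma_1}$.
\end{proof}

\section{Asymptotic analysis of the function $\Psi(\lambda,x)$ for $x<0$}

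\subsection{Contour deformation}
For large $-x$ the phase has exactly one positive stationary point $\lambda_0$, which is of order $|x|^{1/(2n)}$. Put $\lambda=\lambda_0z$, $T=|x|\lambda_0$ and $\theta=T\varphi(z)$. Then $\varphi'(\pm1)=0$, and the coefficients of $\varphi$ converge to those of $z^{2n+1}/(2n+1)-z$.

We use a fixed contour in the $z$-plane. It consists of the segment $[-1,1]$, the four rays $\pm(1+e^{i\phi_n}\R_+)$, $\pm(1+e^{-i\phi_n}\R_+)$, and the boundaries of two thin rhombi with long diagonals $[0,1]$ and $[-1,0]$. Let $\tilde H:=I$ in the two sectors of opening $2\phi_n$ with vertices $\pm1$. Let $\tilde H:=Gd^{\pm\sigma_3/2}$ in the halves of the rhombi lying in $\C_\pm$. In the rest of $\C_+$ and $\C_-$ let $\tilde H$ be $L(r)$ and $U(\check r)$, respectively.

The function $S:=\Psi\tilde He^{i\theta\sigma_3}$ tends to $I$ at infinity. By \eqref{G}, it satisfies $S_+=S_-d^{\sigma_3}$ on $(-1,1)$. Up to orientation, its jump is $L(re^{2i\theta})$ on the upper rays and $U(\check re^{-2i\theta}/d)$ on the upper sides of the rhombi. The jumps in $\C_-$ follow by symmetry.

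The Taylor coefficients of $\varphi$ at $1$ of orders $2,\dots,2n+1$ have positive limits, and $(2n+1)\phi_n=\pi/2$. Thus $\im\varphi\ge c_1|z\mp1|^2$ on the upper ray starting at $\pm1$. If the rhombi are thin, then $\im\varphi<0$ on their upper sides. Consequently, outside small fixed discs $\UU_j$ centred at $j=0,\pm1$, all triangular jumps are exponentially close to $I$. The jump on the segment is removed by
$$N(z):=\Big(\frac{z-1}{z+1}\Big)^{\nu\sigma_3}.$$

\subsection{Parametrices near the origin and the stationary points}
In $\UU_0\cap\C_\pm$ we have $N=N_0d^{\pm\sigma_3/2}$, where $N_0:=\big(\frac{1-z}{1+z}\big)^{\nu\sigma_3}$ is holomorphic and $N_0(0)=I$. In $\UU_1$, let $\xi$ be the conformal coordinate with $\xi^2/4=\theta-\theta(\lambda_0)$ and $\xi>0$ for $z>1$. We define
$$\Psi^{(0)}:=N_0B(\theta)G^{-1},\qquad\Psi^{(1)}:=f^{\sigma_3}\Pi(\xi),\qquad f:=\Big(\frac{z-1}{(z+1)\xi}\Big)^\nu e^{-i\theta(\lambda_0)},$$
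and $\Psi^{(-1)}(z):=\sigma_1\Psi^{(1)}(-z)\sigma_1$. On $\partial\UU_j$ we put $J_j:=\Psi^{(j)}\tilde He^{i\theta\sigma_3}N^{-1}$.

\begin{lemma}\label{lem-match}
We have $J_0=I+O(T^{-1})$ and
\begin{equation}\label{J1}
J_1=I+\frac1\xi\begin{pmatrix}0&\beta f^2\\\gamma f^{-2}&0\end{pmatrix}+O(T^{|\re\nu|-1})=I+O(T^{|\re\nu|-1/2}).
\end{equation}
\end{lemma}
\begin{proof}
Inside the rhombi $J_0=N_0B(\theta)e^{i\theta\sigma_3}N_0^{-1}$, and \eqref{Basy} applies. On the arc above them, \eqref{G} gives $J_0=N_0B(\theta)e^{i\theta\sigma_3}U(-\check re^{-2i\theta})N_0^{-1}$. The additional factor is exponentially close to $I$, since $\varphi(z)$ is close to $-z$. The lower arc is symmetric. Formula \eqref{J1} follows from Lemma \ref{lem-PC}, because on $\partial\UU_1$ the quantities $|\xi|$ and $|f|^2$ are of exact order $T^{1/2}$ and $T^{-\re\nu}$.
\end{proof}

\subsection{Representation of the solution}
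Let $R:=\Psi(\Psi^{(j)})^{-1}$ in $\UU_j$, and let $R:=SN^{-1}$ outside the discs. In $\UU_0$ we have
$$Z=R\,N_0\,E(-\theta)\,B(-\theta)B(\lambda)^{-1},$$
and Lemma \ref{lem-origin} applies with $\zeta=-\theta$, $\zeta'(0)=|x|$. So (A1), (A2) are equivalent to a normalized RH problem for $R$. In this problem $R$ is holomorphic in the discs, $R_{\rm out}=R_{\rm in}J_j$ on $\partial\UU_j$, and the remaining jumps are exponentially close to $I$. Applying $Z(0,x)$ to $(1,1)^T$, we find that
\begin{equation}\label{Wminus}
W(x)=\big(R_{11}(0)+R_{12}(0)\big)\,\frac{c-k}{d^{1/2}}\,|x|^\alpha .
\end{equation}

\begin{proposition}\label{prop-minus}
$(a)$ If $d\notin(-\infty,0]$, then the RH problem is solvable for all large $-x$ and, locally uniformly in $(\alpha,k)$,
$$W(x)=d^{-1/2}(c-k)|x|^\alpha\big(1+O(|x|^{-\kappa})\big),\qquad x\to-\infty .$$
$(b)$ If $d<0$, then $|x|^{-\alpha}W(x)$ has infinitely many limit points as $x\to-\infty$.
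\end{proposition}
\begin{proof}
In case $(a)$ we have $|\re\nu|=|\Arg d|/(2\pi)<1/2$. By Lemma \ref{lem-match} and the small norm theorem, $R(0)=I+O(T^{|\re\nu|-1/2})=I+O(|x|^{-\kappa})$, and \eqref{Wminus} gives the claim.

In case $(b)$ we have $\re\nu=1/2$, and $\gamma\neq0$ because $r_+r_->1$. By \eqref{J1},
$$J_1=L\Big(\frac{a(z)}{z-1}\Big)+O(T^{-1/2}),\qquad a(z):=\frac{\gamma(z-1)}{f^2\xi}.$$
The function $a$ is holomorphic and uniformly bounded in $\UU_1$, and
$$a(1)=2\gamma e^{2i\theta(\lambda_0)}(2\xi'(1))^{2\nu-1}.$$
Here $|a(1)|=2|\gamma|$, while the argument of $a(1)$ is continuous in $x$ and equals $2T\varphi(1)+O(\ln T)$, which tends to $-\infty$. Hence each $a_0\ne\pm2$ with $|a_0|=2|\gamma|$ is the value of $a(1)$ along some sequence $x\to-\infty$. Along this sequence put
$$\mathcal M(z):=\Big(e_1+\frac{v}{z-1},\ e_2-\frac{\sigma_1v}{z+1}\Big),\qquad v:=a_0\Big(I+\frac{a_0}2\sigma_1\Big)^{-1}e_2 .$$
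Let $R^0:=\mathcal M$ outside $\UU_{\pm1}$, let $R^0:=\mathcal ML(-a(z)/(z-1))$ in $\UU_1$, and define $R^0$ in $\UU_{-1}$ by symmetry. The choice of $v$ removes the poles at $\pm1$. Thus $R^0$ is uniformly bounded and unimodular, and all jumps of $R(R^0)^{-1}$ are $I+O(T^{-1/2})$. It follows that $R$ exists for large $-x$ in the sequence, and
$$R_{11}(0)+R_{12}(0)\to1-(1,1)v=\frac{2-a_0}{2+a_0}.$$
In view of \eqref{Wminus}, this proves $(b)$.
\end{proof}

\section{Solvability of the RH problem for real $x$}

We first interpret the inequality in \eqref{D1}. Let
\begin{gather*}
\mu(\omega):=r_+\omega+r_-\bar\omega,\qquad\EE:=\{\mu(\omega):|\omega|<1/2\},\\
\Delta:=(|c+k|-|c-k|)^2-4\cos^2(\pi\re\alpha).
\end{gather*}

\begin{lemma}\label{lem-ell}
Let $d\notin(-\infty,0]$. Then $1\in\EE$ if and only if $\Delta>0$, and in that case $\mu$ is a real linear automorphism of $\C$.
\end{lemma}
\begin{proof}
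From $|s|^2=|c|^2-\cos(2\pi\re\alpha)$ and the parallelogram law we get
$$\Delta=|r_+|^2+|r_-|^2-2-2|1-r_+r_-| .$$
Let $p^2=r_+r_-$. If $|r_+|=|r_-|$, then $\Delta\le0$ by the triangle inequality. The set $\EE$ is then $\{tp:-1<t<1\}$, and it misses $1$ because $p^2\notin[1,\infty)$. If $|r_+|\ne|r_-|$, then $\mu$ is invertible and $\EE$ is the open ellipse with foci $\pm p$ and major axis $|r_+|+|r_-|$. Squaring the condition $|1-p|+|1+p|<|r_+|+|r_-|$ gives $\Delta>0$.
\end{proof}

\begin{proposition}\label{prop-van}
If $(\alpha,k)\in\DD$, then the RH problem is solvable for every $x\in\R$.
\end{proposition}
\begin{proof}
Suppose that $\psi=(\psi_1,\psi_2)\ne0$ is a homogeneous solution. So is $\check\psi\sigma_1$, and we may therefore assume that $\check\psi\sigma_1=\epsilon\psi$ with $\epsilon=\pm1$. The functions
$$f:=\psi_2e^{-i\theta}\not\equiv0,\qquad g:=(\psi_1+r\psi_2)e^{i\theta}$$
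are holomorphic in $\C_+$ and are $O(|\lambda|^{-|\re\alpha|})$ at the origin. They are $O(\lambda^{-1})$ at infinity, since $e^{2i\theta}$ is bounded between $\R$ and the two upper rays. On the real line
\begin{equation}\label{fg}
g=\epsilon\check f+re^{2i\theta}f .
\end{equation}
If $\Gamma$ is the real line indented above the origin by a semicircle, then Cauchy's theorem gives
\begin{equation}\label{zero}
\int_\Gamma gf^\#\,d\lambda=0 .
\end{equation}

We claim that $\check f$ and $e^{2i\theta}f$ are not proportional on $(0,\infty)$. Otherwise a multiple of $e^{-2i\theta}\check f$ continues $f$ to the sector $-\phi_n<\arg\lambda\le0$. Then $f$ is bounded and holomorphic in the half-plane $\im(e^{i\phi_n/2}\lambda)>1$, and $\ln|f|\le-c_1|\lambda|^3$ at one end of the boundary line. The logarithmic integral of $f$ diverges, which forces $f\equiv0$. This proves the claim.

{\em Case \eqref{D1}.} The integrand in \eqref{zero} is integrable at $0$, so $\Gamma$ can be replaced by $\R$. By \eqref{fg} we obtain
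$$\epsilon\|f\|^2_{L^2(\R)}+r_+w+r_-\bar w=0,\qquad w:=\int_0^\infty e^{2i\theta}ff^\#\,d\lambda .$$
The claim and the Cauchy-Schwarz inequality give $|w|<\frac12\|f\|^2_{L^2(\R)}$. Hence $1\in\EE$, which contradicts Lemma \ref{lem-ell}.

{\em Case \eqref{D2}.} By \eqref{odd} we may assume that $\alpha\ge0$. Put
$$h:=g+(c-k)e^{2i\theta}f .$$
This is the function $g$ with $k$ replaced by $c$ in the factor $r$. Hence $h=O(|\lambda|^\alpha)$ at $0$ by Lemma \ref{lem-B}, and $hf^\#$ is bounded there. On $\R$ we have $h=\epsilon\check f+\rho f$, where $\rho:=e^{2i\theta-i\pi\alpha\sgn\lambda}$. Since $\check\rho=\bar\rho=1/\rho$, it follows that $\check h=\epsilon\bar\rho h$. Symmetrizing under $\lambda\mapsto-\lambda$, we get
$$\int_\Gamma hf^\#\,d\lambda=\frac12\int_\R\big(hf^\#+\check h\bar f\big)\,d\lambda=\frac\epsilon2\int_\R|h|^2\,d\lambda .$$
By the claim, this is a nonzero real number. By \eqref{zero}, it equals
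$$(c-k)\int_\Gamma e^{2i\theta}ff^\#\,d\lambda .$$
The last integral is real, because the integrand is invariant under $\#$ and $\Gamma$ is symmetric about $i\R$. Thus $c-k\in\R$, which contradicts \eqref{D2}.

In both cases Proposition \ref{prop-basic}$(a)$ completes the proof.
\end{proof}

\section{Construction of solutions with real poles}

\subsection{Two operator lemmas}
Let $H^2$ be the Hardy space of $\C_+$, and let $\CC_\pm$ be the Cauchy operators on $\R$, so that $\CC_+-\CC_-=1$. For $\phi\in L^\infty(\R)$ we consider the Hankel operator $\HH[\phi]$ on $H^2$ given by
$$(\HH[\phi]F)(\lambda):=-\CC_-(\phi F)(-\lambda),\qquad\text{that is,}\qquad\langle\HH[\phi]F,F_1\rangle=\int_\R\phi FF_1^\#\,d\lambda .$$
Its norm is at most $\|\phi\|_\infty$. It vanishes for $\phi\in H^\infty(\C_+)$, and it is compact if $\phi$ is continuous and has compact support.

\begin{lemma}\label{lem-osc}
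Let $\chi\in C^1(\R)$, and let $\vartheta\in C^2(\R)$ be real. If $\vartheta'\ge\ell>0$ and $|\vartheta''|\le C_0\vartheta'$ on the support of $\chi$, then
$$\|\HH[\chi e^{i\vartheta}]\|\le2\big(\|\chi'\|_\infty+C_0\|\chi\|_\infty\big)/\ell .$$
\end{lemma}
\begin{proof}
Put $X(\lambda,y):=\chi(\lambda)e^{i\vartheta(\lambda)-y\vartheta'(\lambda)}$ for $y\ge0$. Then
$$|(\partial_y-i\partial_\lambda)X|=|\chi'-y\vartheta''\chi|\,e^{-y\vartheta'}\le\big(\|\chi'\|_\infty+C_0\|\chi\|_\infty\big)e^{-y\ell/2}.$$
Let $\Phi:=FF_1^\#$, where $F,F_1\in H^2$ are rational. Integration by parts gives
$$\int_\R\chi e^{i\vartheta}\Phi\,d\lambda=-\int_0^\infty\!\!\int_\R(\partial_y-i\partial_\lambda)X\cdot\Phi(\lambda+iy)\,d\lambda\,dy .$$
Since $\|\Phi(\cdot+iy)\|_{L^1}\le\|F\|\|F_1\|$, the lemma follows by density.
\end{proof}

\begin{lemma}\label{lem-deg}
Let $\Omega\subset\C$ be a closed disc, and let $S_\omega$, $\omega\in\Omega$, be operators on a Hilbert space which are continuous in the trace norm. Assume that $\det(1-S_\omega)$ does not vanish on $\partial\Omega$ and has a nonzero winding number there. Then there is $\ve_0>0$ such that every norm continuous family $K_\omega$ with $\|K_\omega-S_\omega\|<\ve_0$ has the eigenvalue $1$ for some $\omega\in\Omega$.
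\end{lemma}
\begin{proof}
With $V_\omega:=K_\omega-S_\omega$ we have $1-K_\omega=(1-V_\omega)(1-(1-V_\omega)^{-1}S_\omega)$. For small $\ve_0$, the determinant of the last factor is continuous and has the same winding number. So it vanishes somewhere in $\Omega$.
\end{proof}

\subsection{Perturbation of the phase function}
Fix $x_0\in\R$ such that the RH problem with the phase $\theta_0:=x_0\lambda+\frac43\lambda^3$ has a solution $\Psi_0$. Fix an integer $A>|\re\alpha|$ and put
$$\varpi:=\Big(\frac{\lambda}{\lambda+i}\Big)^A,\qquad\mathbf p=(p_1,p_2)^T:=\varpi e^{-i\theta_0}\Psi_0e_2,\qquad\mathbf p^\perp:=(p_2,-p_1).$$
The entries of $\mathbf p$ belong to $H^\infty(\C_+)$, and $\mathbf p\to e_2$ at infinity. For $F\in L^2(\R)$ we define
\begin{equation}\label{GG}
\GG F:=(\mathbf m-\check{\mathbf m}\sigma_1)\mathbf p,\qquad\text{where}\quad\mathbf m:=\CC_-(F\mathbf p^\perp).
\end{equation}
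Since $\mathbf p^\perp\mathbf p=0$, we have $\mathbf m\mathbf p=\CC_+(F\mathbf p^\perp)\mathbf p$. Thus $\GG$ is bounded from $L^2(\R)$ to $H^2$. Moreover,
\begin{equation}\label{GH}
\|\GG(\phi F)\|\le C\|\HH[\phi]\|\,\|F\|,\qquad F\in H^2,\ \ \phi\in L^\infty(\R).
\end{equation}
For a real odd continuous function $q$ with $q=O(\lambda^{2A})$ at the origin, we set
$$\delta_q:=\varpi^{-2}re^{2i\theta_0}(e^{2iq}-1)\in L^\infty(\R),\qquad K_qF:=\GG(\delta_qF),\quad F\in H^2 .$$
Such a function $q$ is called {\em admissible} if it is a polynomial with a positive leading coefficient. In that case $\theta_0+q$ is the phase of a member of the hierarchy at $x=x_0$. The equation $F=K_qF$ is a scalar form of the Beals-Coifman equation \cite{BC} for the quotient of the two RH problems.

\begin{lemma}\label{lem-pole}
If $q$ is admissible and $K_q$ has the eigenvalue $1$, then the solution $u(\,\cdot\,;\alpha,k)$ of the corresponding member has a pole at $x_0$.
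\end{lemma}
\begin{proof}
Suppose not. Then the RH problem with the phase $\theta:=\theta_0+q$ has a solution $\Psi$. The matrix
$$X:=\Psi_0L(r)\,e^{-iq\sigma_3}\,(\Psi L(r))^{-1}$$
is holomorphic in $\C_+$. It is bounded near $0$, by \eqref{Basy} and because $q=O(\lambda^{2A})$. It is also bounded at infinity, since $\Psi_0L(r)e^{i\theta_0\sigma_3}$ and $\Psi L(r)e^{i\theta\sigma_3}$ are bounded there. On $\R$, put $Y_0:=\Psi_0e^{i\theta_0\sigma_3}$ and $Y:=\Psi e^{i\theta\sigma_3}$. Then
\begin{equation}\label{XY}
X=Y_0L(-\varpi^2\delta_q)Y^{-1},\qquad Y_0L(\varpi^2\delta_q)Y_0^{-1}=I+\delta_q\mathbf p\mathbf p^\perp .
\end{equation}
Let $F=K_qF\ne0$, $\mathbf m:=\CC_-(\delta_qF\mathbf p^\perp)$ and $\mathbf n:=\mathbf m-\check{\mathbf m}\sigma_1$. Then $\mathbf n\mathbf p=F$, and hence
$$\mathbf n(I+\delta_q\mathbf p\mathbf p^\perp)=\CC_+(\delta_qF\mathbf p^\perp)-\check{\mathbf m}\sigma_1$$
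has entries in $H^2$. Multiplying by $X$ and using \eqref{XY}, we see that $\mathbf v:=\mathbf nY_0Y^{-1}$ has entries in $H^2$. By symmetry $\check{\mathbf v}=-\mathbf v\sigma_1$, so these entries also lie in the Hardy space of $\C_-$. Thus $\mathbf v=0$ and $F=0$, a contradiction.
\end{proof}

The next lemma lets us work with compactly supported perturbations.

\begin{lemma}\label{lem-poly}
Let $b_\omega$, $\omega\in\Omega$, be real odd smooth functions, supported in a fixed compact subset of $\R\setminus\{0\}$ and continuous in $\omega$ in the supremum norm. For every $\ve>0$ there are admissible polynomials $q_\omega$ such that $K_{q_\omega}$ is norm continuous and $\|K_{q_\omega}-K_{b_\omega}\|<\ve$ on $\Omega$.
\end{lemma}
\begin{proof}
All estimates below are uniform in $\omega$, which we omit. Take a real even Schwartz function $\eta$ with integral $1$, whose Fourier transform is supported in $[-1,1]$. Put
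$$\tilde b:=\lambda^{2A}\big(\tau\eta(\tau\,\cdot)*(\lambda^{-2A}b)\big).$$
As $\tau\to\infty$, we have $(1+\lambda^{-2A})(\tilde b-b)\to0$ uniformly on $\R$. So we can fix $\tau$ with $\|K_{\tilde b}-K_b\|<\ve/2$. The function $\tilde b$ is odd, bounded and of exponential type $\tau$. By Bernstein's inequality, $|\tilde b^{(j)}|\le C_1\tau^j$ on $\R$ for all $j\geq0$ and some $C_1>0$.

For $m\ge A$, let $q$ be the Taylor polynomial of $\tilde b$ at $0$ of degree $2m-1$, plus the term $2C_1(\tau\lambda)^{2m+1}/(2m+1)!$. This polynomial is admissible, and $\delta_q\to\delta_{\tilde b}$ uniformly on bounded sets as $m\to\infty$. With $E_j:=|\tau\lambda|^j/j!$, Taylor's formula gives
$$q'\ge C_1\tau(E_{2m}-1),\qquad|q''|\le C_1\tau^2(1+3E_{2m-1})\qquad\text{on }\R .$$
If $E_{2m-1}>1$, then $|\tau\lambda|\ge m/e$. Hence $E_{2m-1}\le1+2eE_{2m}$ everywhere. Therefore there are $R_0$ and $C_0$, independent of $m$, such that both $\vartheta=2(\theta_0+q)$ and $\vartheta=2(\theta_0+\tilde b)$ satisfy
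$$\vartheta'\ge\lambda^2,\qquad|\vartheta''|\le C_0\vartheta'\qquad\text{for }|\lambda|\ge R_0 .$$
Let $\chi_R$ be a smooth cutoff which is $0$ for $|\lambda|\le R$ and $1$ for $|\lambda|\ge R+1$. Lemma \ref{lem-osc} gives $\|\HH[\chi_R(\delta_q-\delta_{\tilde b})]\|=O(R^{-2})$ uniformly in $m$. By \eqref{GH}, it follows that $K_q\to K_{\tilde b}$ in norm. For fixed $m$, the same splitting shows that $K_q$ is continuous in $\omega$.
\end{proof}

\subsection{Perturbations near infinity and near the origin}
Assume that $d\notin(-\infty,0]$. The first construction shows that the ellipse $\EE$ in the proof of Proposition \ref{prop-van} cannot be replaced by a smaller set.

\begin{proposition}\label{prop-A}
If $\Delta>0$, then $u(\,\cdot\,;\alpha,k)$ has a real pole for some member of the hierarchy.
\end{proposition}
\begin{proof}
{\em Step 1. A model family.} For $\eta>0$ let
$$\psi(\lambda):=\frac{\lambda}{(\lambda+i\eta)(1-i\eta\lambda)},\qquad S:=\HH[-i\psi\sgn\lambda].$$
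Then $\psi\in H^\infty(\C_+)$, $|\psi|\le1$ and $\psi^\#=\psi$. Rotating both half-lines to $i\R_+$, we get
$$\langle SF,F\rangle=2\int_0^\infty\frac{y\,|F(iy)|^2}{(y+\eta)(1+\eta y)}\,dy .$$
The functional $F\mapsto F(iy)$ has squared norm $1/(4\pi y)$, so $S$ is a positive trace class operator. Clearly $\|S\|\le1$. For $F=(\lambda+i)^{-1/2-t}$, the integral tends to $1/t$ as $\eta\to0$, while $t\|F\|^2\to1$ as $t\to0^+$. Hence $\|S\|\to1$ as $\eta\to0$.

By Lemma \ref{lem-ell}, the set $\EE$ is open and contains $1$. So we can fix $\eta$ and $\omega_0$ with $|\omega_0|<1/2$ and $\mu(\omega_0)\|S\|=1$. The number $\|S\|$ is an eigenvalue of $S$, and $\mu$ is invertible. Therefore $S_\omega:=\mu(\omega)S$ satisfies the assumptions of Lemma \ref{lem-deg} on a small disc $\Omega\subset\{|\omega|<1/2\}$ centred at $\omega_0$. Let $\ve_0$ be given by that lemma.

Put $\phi_\omega:=-2i\omega\psi$ for $\lambda>0$ and $\phi_\omega:=2i\bar\omega\psi$ for $\lambda<0$. Then $r\phi_\omega+i\mu(\omega)\psi\sgn\lambda$ is a constant multiple of $\psi$, and thus $\HH[r\phi_\omega]=S_\omega$. Since $\psi$ vanishes at $0$ and $\infty$, we can multiply $\phi_\omega$ by a fixed even cutoff from $C_c^\infty(\R\setminus\{0\})$ so that
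$$\|\HH[r\phi_\omega]-S_\omega\|<\ve_0/3,\qquad\check\phi_\omega=\bar\phi_\omega,\qquad|\phi_\omega|\le\rho<1,\qquad\omega\in\Omega .$$

{\em Step 2. Realization by a phase.} For large $\Lambda$, let $\phi:=\phi_\omega(\cdot/\Lambda)$ and
$$b_\omega:=\Arg\big(1+\phi e^{-2i\theta_0}\big).$$
These functions satisfy the assumptions of Lemma \ref{lem-poly}, and
$$e^{2i\theta_0}(e^{2ib_\omega}-1)=\phi-|\phi|^2e^{2i\theta_0}+(1-|\phi|^2)\sum_{j\ge2}(-\bar\phi)^{j-1}e^{2ij\theta_0}.$$
By Lemma \ref{lem-osc} and \eqref{GH}, the term containing $e^{2ij\theta_0}$, $j\ge1$, contributes $O(j\rho^j\Lambda^{-2})$ to $K_{b_\omega}$. Hence, up to $O(\Lambda^{-2})$, this operator is $F\mapsto\GG(\varpi^{-2}r\phi F)$.

We conjugate it by the unitary dilation $\lambda\mapsto\Lambda\lambda$ and let $\Lambda\to\infty$. On the support of $\phi_\omega$, the row $(\varpi^{-2}\mathbf p^\perp)(\Lambda\lambda)$ tends to $(1,0)$ uniformly. So the map $F\mapsto\mathbf m$ in \eqref{GG} converges in norm to the compact operator $F\mapsto(\CC_-(r\phi_\omega F),0)$. Multiplication by $\mathbf p(\Lambda\lambda)$ converges strongly to multiplication by $e_2$. Therefore the dilated operator $K_{b_\omega}$ converges in norm to $\HH[r\phi_\omega]$. The convergence is uniform on $\Omega$, because $\phi_\omega$ is real linear in $\omega$.

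Fix $\Lambda$ for which the difference is less than $\ve_0/3$, and apply Lemma \ref{lem-poly} with $\ve=\ve_0/3$. By Lemma \ref{lem-deg}, some $K_{q_\omega}$ has the eigenvalue $1$. Lemma \ref{lem-pole} completes the proof.
\end{proof}

The second construction uses the fact that $\Psi_0$ is not square integrable at the origin when $|\re\alpha|>1/2$.

\begin{proposition}\label{prop-B}
If $\alpha\notin\R$ and $|\re\alpha|>1/2$, then $u(\,\cdot\,;\alpha,k)$ has a real pole for some member of the hierarchy.
\end{proposition}
\begin{proof}
By \eqref{odd} we may assume that $\re\alpha>1/2$. Put $y_\pm:=(p_1\pm p_2)/\varpi$ and $w:=-i\lambda$. Recall that $(1,\pm1)Z(0,x_0)=W(x_0)^{\pm1}(1,\pm1)$. By (A1) and the behavior of $K_{\alpha\pm1/2}$ at the origin,
\begin{equation}\label{ypm}
y_-=(C_-+o(1))w^{-\alpha},\qquad y_+=(C_++o(1))w^{1-\alpha},\qquad\lambda\to0,
\end{equation}
where $C_-\ne0$. These relations are locally uniform for complex $x_0$, and \eqref{lax} gives $C_+'=uC_++C_-$. Thus $C_+$ does not vanish identically, and we choose $x_0\in\R$ with $C_+\ne0$.

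Let $b$ be smooth, real and odd, with support in a compact set $\Sigma\subset\R\setminus\{0\}$. Consider the operator $\tilde K_bF:=\GG(\delta_bF)|_\Sigma$ on $L^2(\Sigma)$. By \eqref{GG}, the operator $\varpi^{-1}\tilde K_b\varpi$ has the kernel
\begin{equation}\label{kernel}
\Big(\frac{y_+(t)y_-(\lambda)-y_-(t)y_+(\lambda)}{t-\lambda+i0}+\frac{y_+(t)y_-(\lambda)+y_-(t)y_+(\lambda)}{t+\lambda+i0}\Big)\frac{(\varpi^2\delta_b)(t)}{4\pi i}.
\end{equation}
Since $\alpha\notin\R$, the real and imaginary parts of $t^{-2\alpha}$ are linearly independent on $[1,2]$. Also $s(c-k)\ne0$. So there are real odd smooth functions $g_\omega$, supported in $1\le|t|\le2$ and real linear in $\omega\in\C$, such that
\begin{equation}\label{gom}
-\frac2\pi\,C_+C_-\,s(c-k)\int_1^2g_\omega(t)t^{-2\alpha}\,dt=\omega .
\end{equation}
Let $\ve\to0^+$ along a sequence on which $\ve^{2\alpha-1}$ is real. For $|\omega|\le2$ put
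$$b_\omega:=\ve^{2\alpha-1}g_\omega(\cdot/\ve),\qquad\Sigma:=\{\lambda\in\R:\ve\le|\lambda|\le2\ve\}.$$
Uniformly for $1\le|t|\le2$ we have $\ve^{1-2\alpha}(\varpi^2\delta_{b_\omega})(\ve t)\to2ir(t)g_\omega(t)$. Each term of \eqref{kernel} contains one factor $y_+$ and one factor $y_-$, and the Cauchy operators are bounded and commute with dilations. So, after dilation by $\ve$, the operator converges in norm to the one obtained by keeping the leading terms of \eqref{ypm}. For these terms the denominators in \eqref{kernel} cancel. The limit is the rank one operator $S_\omega$ with the kernel
$$-\frac i\pi\,C_+C_-\,(-i\lambda)^{-\alpha}(-it)^{-\alpha}r(t)g_\omega(t).$$
Since $r_+e^{i\pi\alpha}-r_-e^{-i\pi\alpha}=-2is(c-k)$, its trace is the left hand side of \eqref{gom}. Thus $\det(1-S_\omega)=1-\omega$, and Lemma \ref{lem-deg} applies on the disc $|\omega|\le2$. Fix $\ve$ for which the dilated operator is within $\ve_0/2$ of $S_\omega$.

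By Lemma \ref{lem-poly}, we can make $V_\omega:=K_{q_\omega}-K_{b_\omega}$ arbitrarily small. The operators
$$F\mapsto\big((1-V_\omega)^{-1}\GG(\delta_{b_\omega}F)\big)\big|_\Sigma$$
on $L^2(\Sigma)$ are then arbitrarily close to $\tilde K_{b_\omega}$. By Lemma \ref{lem-deg}, one of them fixes some $F\ne0$. The function $F_1:=(1-V_\omega)^{-1}\GG(\delta_{b_\omega}F)\in H^2$ equals $F$ on $\Sigma$. Hence $F_1=V_\omega F_1+K_{b_\omega}F_1=K_{q_\omega}F_1$, and Lemma \ref{lem-pole} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $d\notin(-\infty,0]$. By Propositions \ref{prop-plus} and \ref{prop-minus}$(a)$, the meromorphic function $u$ has no real poles of large modulus, and
$$\frac{W(x)}{W(-x)}=\frac{d^{1/2}}{c-k}\big(1+O(x^{-\kappa})\big)=\frac{c+k}{d^{1/2}}\big(1+O(x^{-\kappa})\big).$$
By \eqref{ratio} this is part $(a)$. Part $(b)$ follows in the same way from Proposition \ref{prop-minus}$(b)$.
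\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Propositions \ref{prop-van} and \ref{prop-basic}, the solution has no real poles, and $\int_{-x}^xu$ is continuous on $\DD$ for each $x$.

The number $\chi:=(c+k)/d^{1/2}$ avoids $(-\infty,0]$ on $\DD$. Indeed, under \eqref{D1} both $c$ and $d^{1/2}$ have positive real parts, so $\chi+\chi^{-1}=2c/d^{1/2}\notin(-\infty,0]$. Under \eqref{D2} the numbers $c\pm k$ lie in opposite half-planes, so $\chi^2=(c+k)/(c-k)$ is not positive. Hence $\Log\chi$ is continuous on $\DD$.

Next, every point of $\DD$ is joined to $(0,0)$ by a path in $\DD$. The function $\sin\pi\alpha$ maps the strip $|\re\alpha|<1/2$ conformally onto $\{s:s^2\notin[1,\infty)\}$. Under \eqref{D1} we can therefore use the path $(ts,tk)$, $0\le t\le1$. It replaces $r_+r_-$ by $t^2r_+r_-$ and $\EE$ by $t\EE\subset\EE$, so it stays in $\DD$ by Lemma \ref{lem-ell}. Under \eqref{D2} we first move $\alpha$ to $0$ along $\R$, and there \eqref{D1} holds.

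By Theorem \ref{th1}, $\exp\int_{-x}^xu=\chi(1+\ve_x)$, where $\ve_x=O(x^{-\kappa})$ uniformly on the path. For large $x$ the function
$$\int_{-x}^xu(y;\alpha,k)\,dy-\Log\chi-\Log(1+\ve_x)$$
is continuous on the path and takes values in $2\pi i\mathbb Z$. It vanishes at $(0,0)$, where $u\equiv0$. So it vanishes on the whole path, which gives \eqref{main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $d\notin(-\infty,0]$ and $(\alpha,k)\notin\DD$. Assume first that $\alpha\notin\R$. If $|\re\alpha|>1/2$, we apply Proposition \ref{prop-B}. If $|\re\alpha|<1/2$, then $\Delta>0$ and we apply Proposition \ref{prop-A}. If $|\re\alpha|=1/2$, then $c\in i\R\setminus\{0\}$, and $\Delta\le0$ would give $k\in\R$ and $d<0$. So Proposition \ref{prop-A} applies here as well.

If $\alpha\in\R$, then $k\in\R$, $|k|<|c|$ and $|\alpha|>1/2$. Dai and Hu \cite[Theorem 1]{DH2} proved that, for such $k$ and for $\alpha\in(j-\frac12,j+\frac12)$ with an integer $j\ge1$, the solution $u(\,\cdot\,;\alpha,k)$ of \eqref{PII} has $j$ real poles. Negative $\alpha$ are covered by \eqref{odd}.

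The last assertion of the theorem now follows from Theorems \ref{th1}$(b)$ and \ref{th2}.
\end{proof}

\begin{remark}\label{rem}
Outside $\DD$ the formula \eqref{main2} can fail for \eqref{PII}, even if the Cauchy integral exists. Let $(\alpha,k)$ be close to $(1,0)$. The B\"acklund transformation (see \cite{DH2}) gives
$$u(x;\alpha,k)=-v+\frac{2\alpha-1}{2v^2-2v'+x},\qquad v:=u(x;\alpha-1,-k).$$
To first order $v=-k\operatorname{Ai}+\pi(\alpha-1)\operatorname{Gi}$, where $\operatorname{Gi}$ is the Scorer function. So $u$ is a perturbation of $1/x$ whose pole lies at
$$x_*=2|\operatorname{Ai}'(0)|\Big(k+\frac{\pi}{\sqrt3}(\alpha-1)\Big)+O(|k|^2+|\alpha-1|^2).$$
If $x_*\notin\R$, then by the uniformity in Propositions \ref{prop-plus} and \ref{prop-minus} the Cauchy integral exists and is close to $i\pi\sgn\im x_*$. For $\alpha=1-i\ve$, $k=i\ve$ and small $\ve>0$, it is therefore close to $-i\pi$, whereas the logarithm in \eqref{main2} is close to $i\pi$.
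\end{remark}

\end{document}
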